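\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lb}{\lambda_\circ}
\newcommand{\ub}{u_\circ}
\newcommand{\pb}{\phi_\circ}
\newcommand{\xib}{\xi_\circ}
\newcommand{\xb}{x_\circ}
\newcommand{\psb}{\psi_\circ^*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Symmetry-Breaking Bifurcation\\
       via Extended Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetry-breaking bifurcation points can be located, and validated by
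computer, as zeros of an extended system. Breden, Sander, and Wanner
recently justified this method for transcritical and pitchfork bifurcations
from an arbitrary invariant subspace. In this paper we give a short and
self-contained proof of their result. Replacing the derivative in the
extended system by a difference quotient produces a one-parameter family of
systems whose zeros are pairs of solutions, one symmetric and one not.
Nondegeneracy of the zero of the extended system is then precisely the
hypothesis of the implicit function theorem for this family. The bifurcating
branch, its local uniqueness, and its type are all read off from one linear
operator, without a Lyapunov--Schmidt reduction and without invoking any
bifurcation theorem.

\bigskip\noindent
{\bf AMS subject classifications:} Primary: 37G40, 47J15; Secondary: 37M20,
65P30.

\bigskip\noindent
{\bf Keywords:} Symmetry-breaking, transcritical and pitchfork bifurcations,
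extended systems, desingularization, computer-assisted proofs
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Equilibria of parameter-dependent differential equations often lose a
symmetry as the parameter varies. When this happens along an explicitly known
branch, the theorem of Crandall and Rabinowitz~\cite{CR} usually describes
the new solutions. For secondary bifurcations, neither the branch nor the
critical parameter is available in closed form, and one would like a
criterion which refers to a single point and can be checked by computer.

Extended systems provide such a criterion. One solves simultaneously for the
parameter, a symmetric equilibrium, and a normalized kernel function of the
linearization. This approach goes back to Werner and Spence~\cite{WS} for
$\Z_2$-symmetry, and more general symmetries were considered in~\cite{W,DW}.
It was used for computer-assisted proofs in the diblock copolymer model
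in~\cite{LSW,RSW}. Most recently, Breden, Sander, and Wanner~\cite{BSW} gave
a Banach space formulation which requires only a pair of invariant subspaces.
Their main result has two parts: a sufficient condition for a transcritical
or pitchfork bifurcation \cite[Theorem~2.4]{BSW}, and the equivalence of this
condition with the existence of a nondegenerate zero of the extended system
\cite[Theorem~2.5]{BSW}.

The proof of the first part in~\cite{BSW} uses a Lyapunov--Schmidt reduction,
three applications of the implicit function theorem, and Taylor coefficients
of the reduced equation taken from~\cite{LSW,RSW}. The shortest alternative
known to us is to construct the symmetric branch, subtract it, and run the
original proof of~\cite{CR} for the shifted equation. Both routes construct
the new branch from an auxiliary problem, with its own splitting of the space
and its own linearization to invert. The extended system then has to be
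analyzed separately for the second part.

In the present paper we prove both parts in full, and the extended system
itself produces the branch. This has the following advantages:
\begin{itemize}
\item The auxiliary problem disappears. The existence of nonsymmetric
solutions follows from a nondegenerate zero by one application of the
implicit function theorem, with no further hypothesis to verify.
\item The remaining linear algebra consists of one identity and one
elimination. The identity gives both the simplicity of the kernel and the
local uniqueness of the branches.
\item The slope of the new branch solves a linear equation for the derivative
of the extended system. Transcriticality can therefore be tested without the
separate validation of an adjoint eigenfunction used in~\cite{BSW}.
\end{itemize}
Our subject is the general theory. The interval arithmetic computations by
which \cite[Theorems~3.1 and~3.2]{BSW} apply it to two specific models are
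not repeated here.

The ingredients of our argument have a long history. Dividing by the
amplitude, and proving uniqueness through an a priori estimate, are ideas
from~\cite{CR}. The closest precedent is the work of van den Berg, Lessard,
and Queirolo~\cite{BLQ} on Hopf bifurcations. They use the same difference
quotient, also keep the equilibrium as an unknown, and propose adapting their
method to pitchfork bifurcations. Related rescalings appear in~\cite{A}, and
in~\cite{CDHLV} for transcritical bifurcations of periodic orbits. Our
elimination is a bordering argument in the style of~\cite{K,WS}. What we add
is the observation that, for steady states, this desingularization is a
deformation of the extended system of~\cite{BSW}, and the resulting proof of
their theorems.

Section~\ref{sec:main} contains the two theorems and their complete proofs.
Section~\ref{sec:type}, which is not needed for these proofs, derives
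formulas for the shape of the bifurcating branch.

\section{A direct approach to symmetry-breaking}
\label{sec:main}

We fix the setting in Section~\ref{subsec:setting}, characterize
nondegenerate zeros of the extended system in Section~\ref{subsec:ext}, and
construct the branches in Section~\ref{subsec:branch}. The two theorems appear
in the opposite order to~\cite{BSW}, since here the first one is used to
prove the second.

Apart from the Hahn--Banach and bounded inverse theorems, our only tool is
the implicit function theorem in the following form. If~$E$ and~$Z$ are
Banach spaces, $G : \R \times E \to Z$ is of class~$C^r$ with $r \ge 1$,
$G(t_0,e_0) = 0$, and $D_eG(t_0,e_0)$ is an isomorphism, then near~$(t_0,e_0)$
the zero set of~$G$ is the graph of a $C^r$-function $t \mapsto e(t)$.

\subsection{The symmetry assumptions}
\label{subsec:setting}

We write~$N(\cdot)$ and~$R(\cdot)$ for the nullspace and the range of a linear
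operator. The following framework is in force throughout the paper.

\begin{assumption}[Invariant subspaces]
\label{ass:frame}
Let~$X$ and~$Y$ be real Banach spaces with closed subspaces~$X_\sym$
and~$Y_\sym$. Let $F : \R \times X \to Y$ be of class~$C^k$, where
$2 \le k \le \infty$, with $F(\R \times X_\sym) \subset Y_\sym$. At a given
point $(\lb,\ub) \in \R \times X_\sym$, both
\[
  L = D_uF(\lb,\ub) : X \to Y
  \qquad\mbox{and}\qquad
  L_\sym = L|_{X_\sym} : X_\sym \to Y_\sym
\]
are Fredholm operators of index zero.
\end{assumption}

Derivatives of~$F$ without a base point are always evaluated at~$(\lb,\ub)$.
Since~$Y_\sym$ is closed, we do have $L(X_\sym) \subset Y_\sym$, as well as
$D_\lambda F \in Y_\sym$. The second assumption singles out the candidates
for bifurcation.

\begin{assumption}[Simple nonsymmetric kernel]
\label{ass:kernel}
We have $F(\lb,\ub) = 0$ and $N(L) = \mathrm{span}[\pb]$, where
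$\pb \in X \setminus X_\sym$.
\end{assumption}

Under both assumptions, $R(L)$ is closed and has codimension one, so it is the
nullspace of a nonzero element of~$Y^*$. Together they are therefore equivalent
to \cite[Assumptions~2.2 and~2.3]{BSW}, except that we allow finite smoothness.
Furthermore, $L_\sym$ is injective and has index zero, so it is an isomorphism.
In particular, there is exactly one $\xib \in X_\sym$ with
\begin{equation} \label{eq:xi}
  L\xib + D_\lambda F = 0 \; .
\end{equation}
The bifurcation is governed by the two vectors
\[
  b = D_{\lambda u}F[\pb] + D_{uu}F[\pb,\xib]
  \qquad\mbox{and}\qquad
  q = D_{uu}F[\pb,\pb] \; .
\]

\subsection{Nondegenerate zeros of the extended system}
\label{subsec:ext}

Let $\cX = \R \times X_\sym \times X$ and $\cY = \R \times Y_\sym \times Y$.
For $\ell \in X^*$, the {\em extended system\/} is the map $\cF : \cX \to \cY$
given by
\[
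  \cF(\lambda,u,\phi) =
  \big( \ell(\phi) - 1 , \; F(\lambda,u) , \; D_uF(\lambda,u)[\phi] \big) \; .
\]
Its derivative $J = D\cF(\xb)$ at $\xb = (\lb,\ub,\pb)$ is
\begin{equation} \label{eq:J}
  J[a,v,w] = \big( \ell(w) , \;\; a D_\lambda F + Lv , \;\;
  a D_{\lambda u}F[\pb] + D_{uu}F[\pb,v] + Lw \big) \; .
\end{equation}
A zero~$\xb$ of~$\cF$ is {\em nondegenerate\/} if~$J$ is invertible, in which
case it is isolated by the implicit function theorem. The two implications of
the next result are parts~(a) and~(b) of \cite[Theorem~2.5]{BSW}. The Fredholm
property is required only at the point~$(\lb,\ub)$.

\begin{theorem}[Characterization by the extended system]
\label{thm:ext}
Suppose that Assumption~\ref{ass:frame} holds, and let
$\pb \in X \setminus X_\sym$ and $\ell \in X^*$. Then the following are
equivalent:
\begin{itemize}
\item[(i)] Assumption~\ref{ass:kernel} holds, $\ell(\pb) = 1$, and
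$b \notin R(L)$.
\item[(ii)] The point $\xb = (\lb,\ub,\pb)$ is a nondegenerate zero of~$\cF$.
\end{itemize}
\end{theorem}

\begin{proof}
Either statement implies $\cF(\xb) = 0$, and then~\eqref{eq:J} gives
\begin{equation} \label{eq:key}
  J[0, \, 0, \, w - \ell(w)\pb] = (0,0,Lw)
  \qquad\mbox{for all } w \in X \; .
\end{equation}
If~$J$ is invertible, this shows $N(L) = \mathrm{span}[\pb]$. Thus
Assumption~\ref{ass:kernel} holds in either case, and it remains to show
that~$J$ is bijective exactly when $b \notin R(L)$. Solving the second
component for~$v$, we see that $J[a,v,w] = (\tau,y,z)$ is equivalent to
\begin{equation} \label{eq:elim}
  \ell(w) = \tau \; , \qquad
  v = a\xib + L_\sym^{-1}y \; , \qquad
  ab + Lw = z - D_{uu}F[\pb, L_\sym^{-1}y] \; .
\end{equation}
If $b \in R(L)$, there is no solution for $y = 0$ and $z \notin R(L)$. If
$b \notin R(L)$, then $Y = \mathrm{span}[b] \oplus R(L)$. The last equation is
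then always solvable, with~$a$ unique and~$w$ unique up to a multiple of~$\pb$.
The first equation fixes this multiple, and the second one fixes~$v$.
\end{proof}

\subsection{Constructing the branches via difference quotients}
\label{subsec:branch}

We now embed the extended system in a family. The averaged derivative
$M(\lambda,u,w) = \int_0^1 D_uF(\lambda,u+tw) \, dt \in \cL(X,Y)$ is a
$C^{k-1}$-function of its arguments, and it satisfies
\begin{equation} \label{eq:secant}
  M(\lambda,u,w)[w] = F(\lambda,u+w) - F(\lambda,u) \; .
\end{equation}
For $\alpha \in \R$ define $\cF_\alpha : \cX \to \cY$ by
\begin{equation} \label{eq:family}
  \cF_\alpha(\lambda,u,\phi) =
  \big( \ell(\phi) - 1 , \; F(\lambda,u) , \;
  M(\lambda,u,\alpha\phi)[\phi] \big) \; .
\end{equation}
This map is of class~$C^{k-1}$ in all variables, including~$\alpha$, and
$\cF_0 = \cF$. By~\eqref{eq:secant}, every zero of~$\cF_\alpha$ yields the two
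zeros~$(\lambda,u)$ and~$(\lambda,u+\alpha\phi)$ of~$F$. This leads directly
to the following result which, together with~\eqref{eq:xi}, contains
\cite[Theorem~2.4]{BSW}.

\begin{theorem}[Transcritical and pitchfork bifurcations]
\label{thm:bif}
Suppose that Assumptions~\ref{ass:frame} and~\ref{ass:kernel} hold and that
$b \notin R(L)$. Then near~$(\lb,\ub)$ the zero set of~$F$ is the union of two
$C^{k-1}$-curves
\[
  \lambda \mapsto (\lambda, p(\lambda))
  \qquad\mbox{and}\qquad
  \alpha \mapsto (h(\alpha), g(\alpha)) \; ,
\]
which pass through this point at $\lambda = \lb$ and $\alpha = 0$, with
linearly independent tangents $(1,\xib)$ and $h'(0)(1,\xib) + (0,\pb)$. We have
$p(\lambda) \in X_\sym$ for all~$\lambda$ and $g(\alpha) \notin X_\sym$ for all
$\alpha \ne 0$, so the bifurcation breaks the symmetry. Moreover:
\begin{itemize}
\item[(a)] If $q \notin R(L)$, then $h'(0) \ne 0$, i.e., the bifurcation is
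transcritical.
\item[(b)] If $q \in R(L)$, then $h'(0) = 0$, i.e., the bifurcation is a
pitchfork.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\ell \in X^*$ with $\ell(\pb) = 1$. By Theorem~\ref{thm:ext}, $\xb$ is
a nondegenerate zero of~$\cF_0$.

\smallskip
{\em Existence.} Since~$L_\sym$ is an isomorphism, the zeros of~$F$ in
$\R \times X_\sym$ near~$(\lb,\ub)$ form the graph of a function~$p$, and
$p'(\lb) = \xib$ by~\eqref{eq:xi}. Since~$J$ is an isomorphism, the solutions
of $\cF_\alpha(x) = 0$ near $(\alpha,x) = (0,\xb)$ form the graph of a function
$x(\alpha) = (h(\alpha), u(\alpha), \phi(\alpha))$. For small~$\alpha$ we have
$u(\alpha) = p(h(\alpha))$, and by~\eqref{eq:secant}
\[
  g(\alpha) := u(\alpha) + \alpha\phi(\alpha)
  \qquad\mbox{satisfies}\qquad
  F(h(\alpha), g(\alpha)) = 0 \; .
\]
As~$X_\sym$ is closed, $\phi(\alpha)$ stays outside of it for small~$\alpha$,
and hence so does~$g(\alpha)$ if $\alpha \ne 0$. Finally,
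$u'(0) = h'(0)\xib$ and $g'(0) = h'(0)\xib + \pb$.

\smallskip
{\em Type.} The third component of $\cF_\alpha(x(\alpha)) = 0$ reads
\begin{equation} \label{eq:third}
  \int_0^1 D_uF\big( h(\alpha), \, u(\alpha) + t\alpha\phi(\alpha) \big)
  [\phi(\alpha)] \, dt = 0 \; .
\end{equation}
Differentiating at $\alpha = 0$ gives
\begin{equation} \label{eq:slope}
  h'(0) \, b + \tfrac12 \, q + L\phi'(0) = 0 \; .
\end{equation}
Since $b \notin R(L)$, we have $h'(0) = 0$ if and only if $q \in R(L)$.

\smallskip
{\em Uniqueness.} Let $(\lambda_n, p(\lambda_n) + w_n)$ be zeros of~$F$ with
$\lambda_n \to \lb$ and $0 \ne w_n \to 0$. It suffices to show that they lie on
the second curve for large~$n$. The operators
$M_n = M(\lambda_n, p(\lambda_n), w_n)$ converge to~$L$ in norm, and
$M_nw_n = 0$ by~\eqref{eq:secant}. With $\alpha_n = \ell(w_n) \to 0$, the
identity~\eqref{eq:key} therefore gives
\[
  w_n - \alpha_n\pb = O(\|Lw_n\|) = o(\|w_n\|) \; .
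\]
For large~$n$ this implies $0 < \|w_n\| \le 2|\alpha_n| \, \|\pb\|$, and thus
$\phi_n := w_n/\alpha_n \to \pb$. Now $(\lambda_n, p(\lambda_n), \phi_n)$ is a
zero of~$\cF_{\alpha_n}$ which tends to~$\xb$, so it eventually
equals~$x(\alpha_n)$. Hence
$(\lambda_n, p(\lambda_n) + w_n) = (h(\alpha_n), g(\alpha_n))$.
\end{proof}

\begin{remark}
Our terminology is that of~\cite{BSW}. A pitchfork is defined by $h'(0) = 0$
and may be degenerate. Likewise, the equivalence between bifurcation points and
nondegenerate zeros in \cite[Theorem~2.5]{BSW} refers to points which satisfy
the hypotheses of Theorem~\ref{thm:bif}. The shape of the zero set alone cannot
imply nondegeneracy, as $F(\lambda,u) = u(\lambda-u)^3$ with $X = Y = \R$ and
$X_\sym = Y_\sym = \{0\}$ shows.
\end{remark}

\section{Computing the shape of the bifurcating branch}
\label{sec:type}

In this final section we assume the hypotheses of Theorem~\ref{thm:bif}, keep
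the notation of its proof, and express~$h'(0)$ and~$h''(0)$ in terms of~$J$.
Let $\pi_1 : \cX \to \R$ be the first coordinate, and define
$\psb \in Y^*$ by
\[
  \psb(z) = \pi_1 J^{-1}(0,0,z) \; .
\]
According to~\eqref{eq:elim}, this is the coefficient of~$b$ when~$z$ is
decomposed in $\mathrm{span}[b] \oplus R(L)$. Thus $N(\psb) = R(L)$ and
$\psb(b) = 1$. Reading off such a functional from a bordered system is a
familiar device in numerical bifurcation theory, see for example~\cite{GR}.

\subsection{Testing for transcritical bifurcations}

A Newton--Kantorovich validation of~$\xb$, such as the one in
\cite[Section~4.1]{BSW}, already provides an approximate inverse of~$J$. It
can be reused to enclose the slope of the branch.

\begin{proposition}[Slope of the branch]
We have $h'(0) = -\frac12 \psb(q)$. Furthermore, give~$\cX$ an equivalent norm
with $|\pi_1 x| \le \|x\|$, and let $A \in \cL(\cY,\cX)$ satisfy
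$\|I - AJ\| \le \kappa < 1$. If some $\bar{y} \in \cX$ satisfies
\begin{equation} \label{eq:test}
  \big\| A\big( (0,0,q) - J\bar{y} \big) \big\| <
  (1-\kappa) \, |\pi_1\bar{y}| \; ,
\end{equation}
then the bifurcation is transcritical. Conversely, in the transcritical case
\eqref{eq:test} holds for every~$\bar{y}$ close enough to $J^{-1}(0,0,q)$.
\end{proposition}

\begin{proof}
The formula follows by applying~$\psb$ to~\eqref{eq:slope}. The error
$e = J^{-1}(0,0,q) - \bar{y}$ satisfies $\|e\| \le \|AJe\| + \kappa\|e\|$.
Hence~\eqref{eq:test} gives
$|\psb(q) - \pi_1\bar{y}| \le \|e\| < |\pi_1\bar{y}|$, and so $\psb(q) \ne 0$.
For the converse, note that as $e \to 0$ the left-hand side of~\eqref{eq:test}
tends to zero, while the right-hand side tends to $(1-\kappa)|\psb(q)|$.
\end{proof}

In practice, $q$ and~$J$ have to be enclosed using the error bounds for~$\xb$.
A single residual estimate then takes the place of the second fixed point
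argument in \cite[Section~5.2 and Appendix~C]{BSW}. We have not implemented
this test for the examples of that paper.

\subsection{Finding the direction of a pitchfork}

One more differentiation recovers the classical formula for~$h''(0)$, which
is also recorded in the proof of \cite[Theorem~2.4]{BSW}.

\begin{proposition}[Direction of the branch]
Suppose that $k \ge 3$ and that $L\zeta + q = 0$ for some $\zeta \in X$. Then
\[
  h''(0) = -\psb\Big( \tfrac13 \, D_{uuu}F[\pb,\pb,\pb] +
  D_{uu}F[\pb,\zeta] \Big) \; .
\]
\end{proposition}

\begin{proof}
Here $h'(0) = 0$, so $u = p \circ h$ has $u'(0) = 0$ and
$u''(0) = h''(0)\xib$. Differentiating~\eqref{eq:third} twice at $\alpha = 0$
yields
\[
  h''(0) \, b + 2 D_{uu}F[\pb,\phi'(0)] +
  \tfrac13 \, D_{uuu}F[\pb,\pb,\pb] + L\phi''(0) = 0 \; .
\]
By~\eqref{eq:slope} we have $2\phi'(0) = \zeta + c\pb$ for some $c \in \R$.
Now apply~$\psb$ and use $\psb(q) = 0$.
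\end{proof}

\end{document}
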